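\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Beating a random Breaker with one rule and no wasted moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groschwitz and Szab\'o proved that, against a random Breaker with asymptotically optimal bias, Maker can build a Hamilton cycle or a perfect matching in $K_n$ while wasting only $O(\log n)$ moves. We give a short, self-contained proof in which one insertion rule handles both games. The strategy wastes no moves at all, which answers a question from their paper.
\end{abstract}

\section{Introduction}

In the $(1:b)$ \emph{random-Breaker game}, two players take turns claiming free edges of $K_n$. In each round Maker claims one edge of his choice. Breaker claims $b$ edges one after another, each chosen uniformly at random from the free edges. Either player may start. Maker wins if his graph acquires a prescribed property. The game has \emph{sharp threshold bias} $b^*(n)$ if, for every fixed $\eps>0$, Maker can win with probability $1-o(1)$ when $b\le(1-\eps)b^*$, and loses with probability $1-o(1)$ under every strategy when $b\ge(1+\eps)b^*$.

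\paragraph{Known results.}
Krivelevich and Kronenberg \cite{KK} and, independently, Groschwitz and Szab\'o \cite{GS} proved that the sharp threshold bias is $n/2$ for Hamiltonicity and $n$ for perfect matchings. The fastest strategies we know of are those of \cite[Theorems 1.2 and 1.3]{GS}. With probability $1-o(1)$, they build a Hamilton cycle in $n+O(\log n)$ moves when $b\le(1-\eps)n/2$, and a perfect matching in $n/2+O(\log n)$ moves when $b\le(1-\eps)n$.

The proof in \cite{GS} couples Breaker's graph with a uniform random graph and establishes four pseudorandom properties. It builds the matching in three stages using augmenting paths. It then turns the matching into a Hamilton cycle in four further stages, with a case analysis of path rotations. The proof in \cite{KK} allows polynomially many wasted moves. It uses hypergeometric tail bounds, rotations for the cycle, and a separate argument based on Hall's theorem for the matching.

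\paragraph{What is new.}
We prove the following stronger statement with one insertion rule, one symmetry lemma and three union bounds. No coupling, concentration inequality, pseudorandom property or rotation is needed, and no outside result is used.

\begin{theorem}\label{main}
Fix $0<\eps<1$. In each of the following cases Maker has a deterministic strategy that achieves the stated goal with probability $1-O(\log^3 n/n)$.
\begin{itemize}
\item[(a)] If $b\le(1-\eps)n/2$, his first $n$ edges form a Hamilton cycle.
\item[(b)] If $b\le(1-\eps)n$ and $n$ is even, his first $n/2$ edges form a perfect matching.
\end{itemize}
\end{theorem}

Strategies that waste no moves against these biases were asked for in \cite[Section 4]{GS}. The threshold statements of \cite{GS} follow at once; see Corollary~\ref{cor}.

Three ingredients are familiar. Inserting a vertex into a cycle between two consecutive neighbours is folklore. Exposing edges only when an algorithm needs them is standard for random graphs; see for example \cite{AV}. The observation that a random Breaker is unlikely to hit a few given edges in a few rounds is used in \cite[Lemma 3.2]{GS}.

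\section{The strategy}

Let the vertex set be $\{1,\dots,n\}$, with $n$ large in terms of $\eps$. Put $m=n$ in case (a) and $m=n/2$ in case (b). In both cases
\begin{equation}\label{budget}
bm\le(1-\eps)n^2/2 .
\end{equation}
Hence, throughout the first $m$ rounds, at least $\binom n2-(b+1)m\ge\eps n^2/4$ edges are free. Set
\[
q=1-\eps^2/4,\qquad k=\lceil 24\eps^{-2}\ln n\rceil,\qquad\text{so that}\quad q^{k/3}\le n^{-2}.
\]

Maker keeps a \emph{plan} $P$, which is a cycle in case (a) and a matching in case (b). He owns all the edges of $P$ except for $k$ of them, called \emph{gaps}. The gaps are ordered by age, and they need not be free. Initially $P$ is any fixed cycle, respectively matching, with $k$ edges. All of these are gaps, in any fixed order.

\medskip\noindent\textbf{The rule for the first $m-k$ rounds.}
In case (a), let $u=v$ be the smallest vertex outside $P$. In case (b), let $u<v$ be the two smallest vertices outside $P$. Say that a gap $xy$, with $x<y$, \emph{fits} if $xu$ and $yv$ are both free. Maker \emph{inspects} these two edges for every gap, that is, he notes whether each is free at this moment. Then he plays as follows.
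\begin{quote}
\emph{Take the oldest gap $xy$ that fits, and replace it in $P$ by the edges $xu$ and $yv$. Claim $xu$, and make $yv$ the youngest gap.}
\end{quote}
If no gap fits, he gives up: he discards the plan and plays arbitrarily from then on.

\medskip
Each replacement turns a cycle into a cycle, or a matching into a matching, with one more edge. So after $m-k$ replacements $P$ is a Hamilton cycle or a perfect matching. Maker uses the next $k$ rounds to claim the $k$ gaps, and he gives up if one of them is not free. If he never gives up, his first $m$ edges are exactly the edges of $P$.

\section{Proof of Theorem~\ref{main}}

In the first $m-k$ rounds, Maker's play depends on Breaker's moves only through the results of his inspections. We condition on these results and on nothing else.

\begin{lemma}\label{fit}
Consider Maker's turn in one of the first $m-k$ rounds. Condition on any possible results of his earlier inspections under which he has not given up; these determine the plan, the gaps and their order. For any $s$ pairwise disjoint gaps, the probability that none of them fits is at most $q^s$.
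\end{lemma}

\begin{proof}
The $2s$ edges to be inspected for these gaps are distinct. None has been inspected in an earlier round, because each has an end outside $P$. Inspect them one at a time, gap by gap. It suffices to show that each is free with probability at least $\eps/2$, given all previous results. Indeed, each gap then fits with probability at least $\eps^2/4$, given the results for the preceding gaps.

So fix the results so far, and let $U$ be the set of edges that have never been inspected. Maker owns no edge of $U$. He inspects at most $2k$ edges per round, so
\[
|U|\ge\binom n2-2kn\ge(1-\eps/2)\,n^2/2 .
\]
The game so far is determined by the sequence of Breaker's moves. All legal sequences are equally likely, since the number of free edges at each move is fixed in advance. Take a legal sequence that produces the given results, and apply to it any permutation of $U$, fixing all other edges. By induction on time, each inspection has the same result as before, Maker makes the same moves, and Breaker's moves remain legal. Thus permutations of $U$ preserve the conditional distribution of Breaker's sequence. In particular, all edges of $U$ are equally likely to belong to Breaker. As Breaker owns at most $bm$ edges, \eqref{budget} bounds this common probability by
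\[
\frac{bm}{|U|}\le\frac{1-\eps}{1-\eps/2}\le1-\frac\eps2 .\qedhere
\]
\end{proof}

Split the last $k^2$ of the first $m-k$ rounds into $k$ \emph{blocks} of $k$ consecutive rounds. Consider three bad events.

\begin{itemize}
\item[(A)] \emph{Maker gives up because no gap fits.}
Each gap meets at most two others, so there are always at least $k/3$ pairwise disjoint gaps. By Lemma~\ref{fit}, the probability of (A) is at most $nq^{k/3}\le1/n$.

\item[(B)] \emph{Maker gets through some block without giving up, but in no round of that block does the oldest gap fit.}
Apply Lemma~\ref{fit} with $s=1$ to the rounds of a block in turn. This shows that the probability of (B) is at most $kq^k\le1/n$.

\item[(C)] \emph{During the blocks or the $k$ rounds after them, Breaker claims an edge that is a gap at that moment.}
Breaker makes $(k^2+k)b\le2k^2n$ moves in these rounds. Each move is uniform among at least $\eps n^2/4$ free edges, of which at most $k$ are gaps. So the probability of (C) is at most $8k^3/(\eps n)$.
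\end{itemize}

With probability $1-O(\log^3n/n)$ none of these events occurs, and we assume this. Since (A) fails, Maker carries out all $m-k$ replacements. Since (B) fails, the oldest gap is replaced at least once in each of the $k$ blocks. Hence none of the $k$ gaps present before the blocks survives them, and every final gap was created during the blocks. A gap created by the rule is free at that moment, and since (C) fails, each final gap stays free until Maker claims it. So Maker owns all of $P$ after $m$ moves. \qed

\section{The thresholds}

\begin{corollary}\label{cor}
The sharp threshold bias is $n/2$ for the Hamiltonicity, connectivity and minimum-degree-$2$ games. It is $n$ for the perfect matching game (with $n$ even) and for the minimum-degree-$1$ game.
\end{corollary}

\begin{proof}
Maker gets at most $\lceil\binom n2/(b+1)\rceil$ edges in the whole game. For large $n$, this is less than $n-1$ if $b\ge(1+\eps)n/2$, and less than $n/2$ if $b\ge(1+\eps)n$. He then has too few edges to win the respective games.

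Below the thresholds, Theorem~\ref{main} covers every case except minimum degree $1$ with $n$ odd. For that case, use the rule of case (b) with $m=(n+1)/2$, and take as the initial plan the disjoint union of a two-edge path and $k-2$ single edges. Replacements preserve the degrees of old vertices and give new vertices degree $1$. So all degrees in $P$ are $1$ or $2$, and the final plan covers $(2k-1)+2(m-k)=n$ vertices. For large $n$, inequality \eqref{budget} holds with $\eps/2$ in place of $\eps$. With this substitution the proof of Theorem~\ref{main} applies unchanged.
\end{proof}

The first $n-1$ of Maker's edges in case (a) form a Hamilton path. Thus in all five games, connectivity included, Maker wins with probability $1-o(1)$ in exactly as many moves as the smallest winning set has edges.

\end{document}
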